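\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\DM}{DM_{\mathrm{gm}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\MT}{\operatorname{MT}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\coker}{\operatorname{coker}}

\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\newtheorem{cor}[pr]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[pr]{Remark}
\numberwithin{equation}{section}

\begin{document}

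\title[Extensions of geometric Hodge structures]{Extensions of geometric Hodge structures\\ and the Hodge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Algebraic cycles, Voevodsky motives, Hodge theory.}
\subjclass[2020]{Primary 14C30, 14C15; Secondary 14F42, 14D07.}

\begin{abstract}
Let $\cG$ be the abelian category of mixed Hodge structures of geometric origin. We prove that the Hodge conjecture is equivalent to the vanishing of $\Ext^{2n}_\cG(\bQ,\bQ(n))$ for $n\geq 1$, and we give a similar criterion for the generalized Hodge conjecture. The vanishing of $\Ext^{2n-1}_\cG(\bQ,\bQ(n))$ for $n\geq 2$ implies the Hodge conjecture, Beilinson's formula for Chow groups and the conservativity of the Hodge realization. We also show, unconditionally, that $\cG$ has infinite homological dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results.}
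Let $MHS$ be the category of graded-polarizable mixed $\bQ$-Hodge structures, and let $\DM$ be the category of geometric Voevodsky motives over $\bC$ with rational coefficients. Vologodsky \cite{vol} proved that on 1-motives the Hodge realization of Voevodsky motives agrees with Deligne's. In particular, it embeds the derived category of 1-motives up to isogeny fully faithfully into $D^b(MHS)$. This cannot extend to motives of surfaces. The category $MHS$ has homological dimension $1$ \cite{be1}, so it does not see the Albanese kernel.

One can try to repair this by shrinking the target. Let $\cG\subset MHS$ be the full subcategory of Hodge structures \emph{of geometric origin}. These are the subquotients of finite direct sums of Hodge structures $H^j(X,X';\bQ)(n)$, where $X$ is a complex variety and $X'\subset X$ is closed. The subcategory $\cG$ is abelian but not closed under extensions, so it may have higher Ext groups. The Hodge realization lifts to a contravariant functor
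$$R:\DM\to D^b(\cG)$$
(\S\ref{real}). For a smooth variety $X$ put $H^i_\cG(X,n)=\Hom_{D^b(\cG)}(\bQ(-n)[-i],R(X))$. Then $R$ induces cycle maps
\begin{equation}\label{cycle}
r:\ CH^n(X,e)_\bQ=H^{2n-e}(X,\bQ(n))\to H^{2n-e}_\cG(X,n).
\end{equation}

For weight reasons $\Ext^i_\cG(\bQ,\bQ(n))=0$ for $i>2n$. If $R$ is fully faithful, these groups vanish for all $i>n$, because the motivic cohomology of a field does. We show that the two highest degrees, $i=2n$ and $i=2n-1$, govern the main conjectures on algebraic cycles.

\begin{Th}\label{hodge}
The following assertions are equivalent.
\begin{enumerate}[(a)]
\item The Hodge conjecture holds for all smooth projective complex varieties.
\item $\Ext^{2n}_\cG(\bQ,\bQ(n))=0$ for every $n\geq 1$.
\item $\Ext^{2n}_\cG(\bQ,\bQ(n))$ is countable for every $n\geq 2$.
\end{enumerate}
Grothendieck's generalized Hodge conjecture holds for all smooth projective complex varieties if and only if $\Ext^w_\cG(\bQ,V)=0$ for every $w$ and every pure $V\in\cG$ of weight $-w$ with $F^0V_\bC=0$.
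\end{Th}

Thus the Hodge conjecture is a homological property of the abelian category $\cG$ and its objects $\bQ(n)$. Neither algebraic cycles nor families of varieties appear in (b).

\begin{Th}\label{bb}
The following assertions are equivalent.
\begin{enumerate}[(a)]
\item $\Ext^{2n-1}_\cG(\bQ,\bQ(n))=0$ for every $n\geq 2$.
\item For every smooth variety $X$ and every $n$, the map \eqref{cycle} is bijective for $e=0$ and surjective for $e=1$.
\end{enumerate}
If they hold, then the Hodge conjecture is true and the Hodge realization is conservative on $\DM$. Moreover, the Chow groups of smooth projective varieties then carry finite filtrations, preserved by correspondences, which satisfy Beilinson's formula
\begin{equation}\label{beil}
\Gr^a_F CH^n(X)_\bQ\simeq \Ext^a_\cG(\bQ,H^{2n-a}(X)(n)).
\end{equation}
\end{Th}

We do not prove these vanishing statements, and the conjectures just mentioned remain open. We do prove the nonvanishing that they predict, which is an analogue for $\cG$ of Mumford's theorem \cite{mu}.

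\begin{Th}\label{nonvan}
\begin{enumerate}[(a)]
\item The group $\Ext^n_\cG(\bQ,\bQ(n))$ is uncountable for every $n\geq 1$. In particular, $\cG$ has infinite homological dimension.
\item If a smooth projective variety $X$ has a nonzero holomorphic $w$-form, $w\geq 1$, then $\Ext^w_\cG(\bQ,H_w(X))$ is uncountable.
\item Let $V$ be a simple Hodge structure occurring in the homology of a smooth projective variety. If $\Ext^i_\cG(\bQ,V)=0$ for all $i\geq 2$, then $V$ is the realization of a 1-motive.
\end{enumerate}
\end{Th}

The use of Hodge structures of geometric origin as a substitute for mixed motives is due to M.~Saito. He showed that the Hodge conjecture is equivalent to the surjectivity of his cycle maps for \emph{all} smooth projective varieties \cite{sa2}. The implication (a)$\Rightarrow$(b) of Theorem \ref{hodge} is therefore his, and we reprove it in our setting in \S\ref{full}. What is new is that the case of a point implies all the others.

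Statement (b) of Theorem \ref{nonvan} was known for a different category, that of \emph{arithmetic} mixed Hodge structures (\cite{sa4}, Theorem 0.1; see also \cite{as}). An object of that category is by definition a variation over the spectrum of a finitely generated subring of $\bC$. The forgetful functor from its objects of geometric origin to ordinary Hodge structures is not known to be full (\cite{sa4}, Remark 2.5 (iv)), so those results do not carry over directly to $\cG$.

\subsection{Proofs.}
All three theorems rest on the following result. It is modelled on the principle of Bloch and Srinivas for Chow groups \cite{bs}.

\begin{Th}\label{key}
Let $U$ be a smooth connected complex variety, and let $\xi:N\to R(U)$ be a morphism in $D^b(\cG)$. Then either the restriction of $\xi$ to some dense Zariski open subset of $U$ is zero, or the points $s\in U(\bC)$ with $s^*\xi=0$ lie in a countable union of proper closed subvarieties.
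\end{Th}

With $MHS$ in place of $\cG$ this is false. The class of $d\log x\wedge d\log y$ on $\bG_m^2$ then vanishes at every point, because $\Ext^2_{MHS}=0$.

The equality $s^*\xi=0$ is witnessed by a finite diagram in $\cG$. Its objects are cut out of the cohomology of varieties, and these varieties can be spread out as $s$ moves. Its arrows, however, are arbitrary morphisms of Hodge structures, and there is no evident reason for them to deform. We observe that there is a single countable field $k_0$ over which all Hodge loci of all families defined over $\overline\bQ$ are defined. If $s$ is generic over a field containing $k_0$, the whole diagram deforms (\S\ref{field}). The Hodge conjecture predicts that Hodge loci of smooth projective families are defined over $\overline\bQ$ (compare \cite{voi}), but for us countability is enough. We then take the cohomology of the deformed diagram over the base, using the cellular complexes of Beilinson and Nori in order to stay inside $\cG$.

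Theorem \ref{key} turns a vanishing statement for a point into one for the generic points of all varieties. From there we argue by coniveau. The relation between cohomology at generic points and cycle maps goes back to Beilinson and Jannsen (\cite{be1}, \cite{ja}).

\subsection{A reading guide.}
Section \ref{prel} collects the facts we need on $\cG$, on the functor $R$ and on variations of Hodge structure. The theorems are proved in Section \ref{proofs}. Cohomology has rational coefficients unless we say otherwise. The notation is listed at the end.

\section{The Hodge realization with values in $\cG$}\label{prel}

\subsection{Weights.}\label{weights}
The category $\cG$ is closed under subquotients, tensor products and duals. (It consists of the subquotients of Hodge realizations of Nori motives; see \cite{hm}, Chapters 9 and 10.) Its pure objects are semisimple. From now on $\Ext$ means $\Ext_\cG$.

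\begin{lm}\label{wt}
Let $A,B\in\cG$ and $a\geq 0$.
\begin{enumerate}[(a)]
\item If $A$ has weights $\leq m$ and $B$ has weights $\geq m-a+1$, then $\Ext^a(A,B)=0$.
\item Suppose that $a\geq2$ and that $A$, $B$ are pure of weights $m$, $m-a$. Then every class in $\Ext^a(A,B)$ is a product $y\circ z$ with $z\in\Ext^1(A,C)$ and $y\in \Ext^{a-1}(C,B)$, where $C\in\cG$ is pure of weight $m-1$.
\end{enumerate}
\end{lm}

\begin{proof}
Part (a) is clear for $a=0$. Let $a=1$ and let $E$ be an extension of $A$ by $B$. Then $W_mE\to A$ is surjective, and its kernel $W_mB$ is pure of weight $m$. This kernel is a retract of the semisimple object $\Gr^W_mE$, hence of $W_mE$. So $E$ splits.

Let $a\geq 2$, and write a given class as $y\circ z$ with $z\in\Ext^1(A,C)$ for some $C\in\cG$. By the case $a=1$, the class $z$ comes from $\Ext^1(A,W_{m-1}C)$. We may thus assume that $C$ has weights $\leq m-1$. In the situation of (a), $y=0$ by induction. In the situation of (b), the restriction of $y$ to $W_{m-2}C$ vanishes by (a), and we may replace $C$ by $\Gr^W_{m-1}C$.
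\end{proof}

Call $K\in D^b(\cG)$ \emph{pure} if each $H^jK$ is pure of weight $j$. In this case $\Ext^{j-l+1}(H^jK,H^lK)=0$ for $l<j$ by the lemma. Induction on the amplitude of $K$ gives an isomorphism
\begin{equation}\label{split}
K\simeq\bigoplus_j H^jK[-j]
\end{equation}
inducing the identity on cohomology.

\subsection{Cellular filtrations.}\label{cell}
A \emph{filtration} of an affine variety $X$ of dimension $d$ is a chain of closed subsets $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_d=X$ with $\dim X_a\leq a$. It is \emph{cellular for a local system} $L$ if $H^j(X_a,X_{a-1};L)=0$ for all $j\neq a$. The groups $H^a(X_a,X_{a-1};L)$ then form a complex $C(X_\bullet,L)$ computing $H^*(X,L)$. When $L=\bQ$ we say \emph{cellular} and write $C(X_\bullet)$. This is a complex in $\cG$.

We use the basic lemma of Beilinson and Nori (\cite{be2}, \cite{no}) in the following form. Given a filtration of $X$ and finitely many local systems, there is a filtration that contains the given one termwise and is cellular for each of them.

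\subsection{The functor $R$.}\label{real}
There is a realization functor from $\DM$ to the bounded derived category of Nori motives. Its construction is due to Nori; see \cite{ha}, \cite{cg} and (\cite{hm}, \S\S 9.2, 10.1). Composing it with the Hodge realization of Nori motives, we get a contravariant triangulated tensor functor $R:\DM\to D^b(\cG)$. We write $R(X)$ for $R(M(X))$. The functor has the following properties.

\begin{enumerate}[(R1)]
\item It lifts the cohomological Betti realization, and $R(\bQ(1))=\bQ(-1)$.
\item The cohomology objects of $R(M(X,X'))$ are the Hodge structures $H^j(X,X')$. Hence every object of $\cG$ is a subquotient of $H^0R(M)$ for some $M\in\DM$.
\item For a smooth affine variety $X$ with a cellular filtration there is an isomorphism $R(X)\simeq C(X_\bullet)$. It is natural for morphisms that preserve the filtrations.
\end{enumerate}
The construction of $R$ uses only filtrations with stronger integral properties. Every cellular filtration is contained in one of these, and the restriction map between the two complexes is a quasi-isomorphism. This gives (R3) as stated.

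A \emph{Chow motive} is a direct summand of a finite sum of motives $M(X)(n)[2n]$ with $X$ smooth and projective. If $P$ is a Chow motive, then $R(P)$ is pure.

We also need Bondarko's bounded weight structure on $\DM$ (\cite{bo}, \S 6). The motives of weights in $[a,b]$ are the successive extensions of objects $P[i]$, with $P$ a Chow motive and $a\leq i\leq b$. They are stable under direct summands, and those of weights in $[0,0]$ are the Chow motives. Every $M$ fits into distinguished triangles
$$w_{\leq c}M\to M\to w_{\geq c+1}M$$
whose outer terms have weights $\leq c$ and $\geq c+1$. If $M$ has weights in $[a,b]$, these terms can be chosen with weights in $[a,c]$ and $[c+1,b]$. For such an $M$, the Hodge structure $H^jR(M)$ has weights in $[j-b,j-a]$.

\subsection{Families.}\label{fam}
Let $S$ be a smooth connected variety. A \emph{family of pairs} over $S$ is a morphism $\cX\to S$ together with a closed subset $\cX'\subset\cX$, such that $(\cX,\cX')$ is topologically locally trivial over $S(\bC)$. Local triviality can always be achieved by shrinking $S$ \cite{ve}.

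By Saito's theory (\cite{sa1}, \cite{sa3}), the cohomology groups of the fibres form admissible variations of mixed Hodge structure $\cH^j(\cX,\cX')$. For an admissible variation $\cW$ and closed subsets $Z'\subset Z\subset S$, the same theory puts functorial mixed Hodge structures on the groups $H^a(Z,Z';\cW)$. They are compatible with connecting homomorphisms and with Leray spectral sequences. Admissible variations form an abelian category \cite{ka}.

We call a variation \emph{standard} if it is a finite sum
$$\cV=\bigoplus_\alpha\bigoplus_j\cH^j(\cX_\alpha,\cX'_\alpha)(n_\alpha)$$
having $\bQ$ and $\bQ(1)$ among its summands. For an object $H$ of an abelian category, let $\langle H\rangle$ be the full subcategory of subquotients of the objects $H^{\oplus l}$.

The category $\cG$ is the filtered union of the subcategories $\langle H\rangle$, where $H$ is a standard variation over a point. Hence every morphism of $D^b(\cG)$ comes from some $D^b\langle H\rangle$. If it is zero in $D^b(\cG)$, it becomes zero in $D^b\langle H\rangle$ after enlarging $H$.

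Suppose that $S$ is affine and $\cV$ is standard. Choose a filtration $S_\bullet$ that is cellular for all Jordan--H\"older factors of the local system underlying $\cV$. It is then cellular for every object of $\langle\cV\rangle$. Put $\Gamma(\cW)=C(S_\bullet,\cW)$, and extend $\Gamma$ to bounded complexes by taking total complexes.

\begin{lm}\label{leray}
\begin{enumerate}[(a)]
\item The functor $\Gamma$ is exact and takes $\langle\cV\rangle$ to complexes in $\cG$. It thus induces a functor $\Gamma:D^b\langle\cV\rangle\to D^b(\cG)$.
\item Let $\cY\to S$ be a morphism of affine varieties, and let $\cY_\bullet$ be an increasing chain of closed subsets that induces a cellular filtration on every fibre. Assume that each $(\cY_b,\cY_{b-1})$ is a family of pairs and that $\cC^b=\cH^b(\cY_b,\cY_{b-1})$ lies in $\langle\cV\rangle$. Then
$$T_m=\bigcup_{a+b=m}\cY_b|_{S_a}$$
is a cellular filtration of $\cY$, and $C(T_\bullet)\simeq\Gamma(\cC^\bullet)$. This isomorphism is natural for $S$-morphisms preserving the chains $\cY_\bullet$.
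\end{enumerate}
\end{lm}

\begin{proof}
Exactness follows from cellularity. Let $(\cX,\cX')$ be a family of pairs such that $S_\bullet$ is cellular for all the $\cH^j(\cX,\cX')$. Then the Leray spectral sequence over $(S_a,S_{a-1})$ has a single column. It gives isomorphisms of mixed Hodge structures
\begin{equation}\label{ler}
H^a(S_a,S_{a-1};\cH^j(\cX,\cX'))\simeq H^{a+j}\bigl(\cX|_{S_a},\ \cX'|_{S_a}\cup\cX|_{S_{a-1}}\bigr).
\end{equation}
So the terms of $\Gamma(\cV)$ lie in $\cG$. By exactness the same holds for every object of $\langle\cV\rangle$. This proves (a).

For (b), put $Z_{a,b}=\cY_b|_{S_a}$ and $\partial Z_{a,b}=Z_{a-1,b}\cup Z_{a,b-1}$. If $a+b=m$, then $Z_{a,b}\cap T_{m-1}=\partial Z_{a,b}$. Two different sets $Z_{a,b}$ with $a+b=m$ meet only inside $T_{m-1}$. Therefore
$$H^*(T_m,T_{m-1})=\bigoplus_{a+b=m}H^*(Z_{a,b},\partial Z_{a,b}).$$
By \eqref{ler} the summand with index $(a,b)$ is $H^a(S_a,S_{a-1};\cC^b)$, placed in degree $m$. Restricting to $Z_{a,b}$, we see that the differential into this summand has just two components, coming from $(a-1,b)$ and $(a,b-1)$. With the usual signs, they are the connecting homomorphisms for $S_\bullet$ and for $\cY_\bullet$. All these identifications are natural.
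\end{proof}

\subsection{Mumford--Tate groups.}\label{mt}
The Mumford--Tate group $\MT(H)\subset GL(H)$ of a mixed Hodge structure $H$ is the Tannaka group of the tensor category generated by $H$. It is connected. A \emph{Hodge class} in $H$ is a morphism $\bQ\to H$.

If $\bQ(1)$ is a direct summand of $H$, then $\MT(H)$ is the stabilizer of a single Hodge class in a finite sum of spaces $H^{\otimes a}\otimes (H^\vee)^{\otimes b}$. Indeed, by Chevalley's theorem it is the stabilizer of a line in such a sum. This line is isomorphic to some $\bQ(m)$, and we tensor a generator of it with a generator of $\bQ(-m)$.

We use two theorems on an admissible variation $\cV$ with an integral structure over a smooth connected variety $S$.

\begin{enumerate}[(H1)]
\item (Cattani--Deligne--Kaplan \cite{cdk}, Brosnan--Pearlstein--Schnell \cite{bps}.) The space of pairs $(x,v)$, where $x\in S(\bC)$ and $v$ is an integral Hodge class in $\cV_x$, has countably many connected components. Each of them is algebraic and finite over $S$.
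\item (Andr\'e \cite{an}.) Outside a meagre subset of $S(\bC)$ the groups $\MT(\cV_x)$ are locally constant. At the remaining points they are proper subgroups of the generic group. If $\MT(\cV_x)$ is the generic group, it contains a subgroup of finite index of the monodromy group.
\end{enumerate}
A point $x$ as in the last sentence is called \emph{Hodge generic}.

\section{Proofs}\label{proofs}

\subsection{The field $k_0$.}\label{field}
Let $S$ be an irreducible variety over an algebraically closed subfield $k\subset\bC$. A complex point of $S$ is \emph{$k$-generic} if it lies on no proper closed subvariety defined over $k$.

\begin{pr}\label{k0}
There is a countable subfield $k_0\subset\bC$ with the following property. Let $k\supset k_0$ be an algebraically closed subfield of $\bC$, and let $S$ be a smooth connected $k$-variety. Let $\cV$ be a standard variation coming from families of pairs over $S$ defined over $k$. Then every $k$-generic point of $S$ is Hodge generic for $\cV$.
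\end{pr}

\begin{proof}
Consider a smooth connected $\overline\bQ$-variety $T$ and a standard variation $\cV'$ coming from families over $T$ defined over $\overline\bQ$. For an integer $d$ put
$$T_{\leq d}=\{t\in T(\bC):\ \dim\MT(\cV'_t)\leq d\}.$$
This set is a countable union of closed algebraic subvarieties. To see this, let $t\in T_{\leq d}$, and let $v$ be an integral Hodge tensor whose stabilizer is $\MT(\cV'_t)$. By (H1) the connected component of $(t,v)$ has closed algebraic image in $T$. At each point of this image some parallel transport of $v$ is a Hodge class, so the image lies in $T_{\leq d}$. Only countably many such components occur.

Up to isomorphism there are countably many choices of $T$, of the families and twists defining $\cV'$, and of $d$. For each choice, write $T_{\leq d}$ as a countable union of closed subvarieties. Let $k_0\supset\overline\bQ$ be a countable field over which all these subvarieties are defined.

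Now let $k$, $S$, $\cV$ be as in the statement, and let $\sigma\in S(\bC)$ be $k$-generic. Replacing $S$ by a dense open $k$-subvariety does not change the generic Mumford--Tate group. The generic fibres of our families are defined over a finitely generated $\overline\bQ$-subalgebra of $k(S)$. After shrinking $S$, we may therefore assume that $\cV=\phi^*\cV'$ for some $(T,\cV')$ as above and some $k$-morphism $\phi:S\to T_k$.

Put $d=\dim\MT(\cV_\sigma)$. The point $\phi(\sigma)$ lies on a closed subvariety $Z\subset T_{\leq d}$ defined over $k_0$. The closed subset $\phi^{-1}(Z)$ is defined over $k$ and contains $\sigma$, so it is all of $S$. Thus $\dim\MT(\cV_x)\leq d$ for every $x\in S(\bC)$. Since Mumford--Tate groups are connected, (H2) shows that $\sigma$ is Hodge generic.
\end{proof}

\begin{lm}\label{equiv}
Let $\cV$ be a standard variation on $S$ and let $\sigma$ be a Hodge generic point. After replacing $(S,\sigma)$ by a pointed connected finite \'etale cover, the fibre functor $\langle\cV\rangle\to\langle\cV_\sigma\rangle$ is an equivalence of abelian categories.
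\end{lm}

\begin{proof}
By (H2) we may assume that the monodromy group lies in $\MT(\cV_\sigma)$. A Hodge class in a tensor construction on $\cV_\sigma$ then extends to a flat section. This section is a Hodge class at every point, because all the groups $\MT(\cV_x)$ are contained in the generic one.

Let $W\subset\cV_\sigma^{\oplus l}$ be a Hodge substructure of rank $\rho$. Then $\Lambda^\rho W\simeq\bQ(m)$ for some $m$. By what was just said, this line extends to a morphism of variations $\omega:\bQ(m)\to\Lambda^\rho(\cV^{\oplus l})$. The kernel of
$$\wedge\,\omega:\ \cV^{\oplus l}\to\Lambda^{\rho+1}(\cV^{\oplus l})(-m)$$
is an admissible subvariation with fibre $W$.

It follows that, for every $\cW\in\langle\cV\rangle$, each Hodge substructure of $\cW_\sigma$ is the fibre of a subobject of $\cW$. So the fibre functor is essentially surjective. Applying this to graphs of morphisms shows that it is full. It is clearly exact and faithful.
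\end{proof}

\subsection{Proof of Theorem \ref{key}.}
We may assume that $U$ is affine. Choose a cellular filtration $U_\bullet$ and identify $R(U)$ with $C(U_\bullet)$. Then $\xi$ comes from a morphism $N\to C(U_\bullet)$ in $D^b\langle H\rangle$, where $H$ is standard. Choose a countable algebraically closed field $k\supset k_0$ over which $U$, $U_\bullet$ and the pairs defining $H$ are defined.

The points of $U$ that are not $k$-generic form a countable union of proper closed subvarieties. So assume that $s^*\xi=0$ for a $k$-generic point $s$. We have to show that $\xi$ vanishes on a dense open subset.

\smallskip
\emph{Step 1: spreading out.} Choose a cellular filtration $Y_\bullet$ of the complex variety $U$ with $Y_b\supset U_b$ and $s\in Y_0$. We have restriction maps
$$C(U_\bullet)\xleftarrow{\ q\ }C(Y_\bullet)\xrightarrow{\ e\ }\bQ,$$
where $q$ is a quasi-isomorphism and $e$ is evaluation at $s$. By (R3), $s^*=eq^{-1}$. Choose a standard Hodge structure $H'$, having $H$ and the terms of $C(Y_\bullet)$ among its summands, such that
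\begin{equation}\label{atpoint}
eq^{-1}\xi=0\quad\text{in } D^b\langle H'\rangle.
\end{equation}

The point $s$, the subsets $Y_b$ and the pairs defining $H'$ are defined over a finitely generated $k$-subalgebra of $\bC$. Let $S$ be its spectrum, and let $\sigma\in S(\bC)$ be the tautological point. It is $k$-generic. After shrinking, $S$ is smooth and affine, and we have the following data over $k$:
\begin{enumerate}[(i)]
\item a morphism $f:S\to U$ with $f(\sigma)=s$, which is dominant because $s$ is $k$-generic;
\item a chain of closed subsets $\cY_b\subset U\times S$ with fibres $Y_b$ over $\sigma$, such that the $(\cY_b,\cY_{b-1})$ are families of pairs, $\cY_b\supset U_b\times S$, and $\cY_0$ contains the graph of $f$;
\item a standard variation $\cV$ with fibre $H'$ over $\sigma$, having among its summands the constant variation $H_S$ and the variations $\cC^b=\cH^b(\cY_b,\cY_{b-1})$.
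\end{enumerate}
In (iii) we can take $H_S$ constant because the pairs defining $H$ are defined over $k$. We may also assume that $\cY_\bullet$ induces a cellular filtration on every fibre.

The maps $q$ and $e$ are the fibres at $\sigma$ of morphisms of complexes in $\langle\cV\rangle$,
$$C(U_\bullet)_S\xleftarrow{\ \tilde q\ }\cC^\bullet\xrightarrow{\ \tilde e\ }\bQ_S,$$
and $\tilde q$ is a quasi-isomorphism. Passing to constant variations, we get from $\xi$ a morphism $\xi_S:N_S\to C(U_\bullet)_S$ in $D^b\langle\cV\rangle$.

By Proposition \ref{k0} the point $\sigma$ is Hodge generic. By Lemma \ref{equiv}, after replacing $S$ by a finite \'etale cover, the functor $D^b\langle\cV\rangle\to D^b\langle H'\rangle$ is an equivalence. So \eqref{atpoint} gives
\begin{equation}\label{overS}
\tilde e\,\tilde q^{-1}\xi_S=0\quad\text{in }D^b\langle\cV\rangle.
\end{equation}

\smallskip
\emph{Step 2: cohomology over $S$.} Choose $S_\bullet$ and define $\Gamma$ as in \S\ref{fam}. For a complex $K$ in $\langle H\rangle$ we have $\Gamma(K_S)=C(S_\bullet)\otimes K$. The unit $\bQ\to C(S_\bullet)$ gives a natural map $\eta_K:K\to\Gamma(K_S)$. Applying $\Gamma$ to \eqref{overS} and using the naturality of $\eta$, we find
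\begin{equation}\label{pushed}
\Gamma(\tilde e)\,\Gamma(\tilde q)^{-1}\,\eta_{C(U_\bullet)}\,\xi
=\Gamma(\tilde e\,\tilde q^{-1}\xi_S)\,\eta_N=0\quad\text{in }D^b(\cG).
\end{equation}

By Lemma \ref{leray}(b), both $\Gamma(C(U_\bullet)_S)$ and $\Gamma(\cC^\bullet)$ are cellular complexes of $U\times S$. Under these identifications, the maps $\eta_{C(U_\bullet)}$, $\Gamma(\tilde q)$ and $\Gamma(\tilde e)$ are induced by morphisms that preserve the filtrations. These morphisms are, respectively, the projection $U\times S\to U$, the identity of $U\times S$, and the graph $S\to U\times S$ of $f$. By (R3), equation \eqref{pushed} says that $f^*\xi=0$ in $\Hom(N,R(S))$.

\smallskip
\emph{Step 3: descent.} Choose a closed point of the generic fibre of $f$. It spreads out to a locally closed subvariety $S'\subset S$ that is finite \'etale over a dense open subset $U'\subset U$. The pullback of $\xi$ to $S'$ is zero. By transfer, $M(S')\to M(U')$ is a split epimorphism in $\DM$. Hence $\xi|_{U'}=0$. \qed

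\subsection{Proof of Theorem \ref{nonvan}.}
We first record two consequences of Theorem \ref{key}.

\begin{cor}\label{count}
Let $U$ be smooth and connected, let $N\in\cG$ and $i>0$, and let $\xi:N[-i]\to R(U)$ be a morphism. If $\Ext^i(N,\bQ)$ is countable, then the induced map $N\to H^i(U)$ vanishes on a dense open subset of $U$.
\end{cor}

\begin{proof}
Let $p$ be the structure morphism of $U$, and put $\xi_c=\xi-p^*c$ for $c\in\Ext^i(N,\bQ)$. Every point $s\in U(\bC)$ satisfies $s^*\xi_c=0$ for some $c$, namely $c=s^*\xi$. There are countably many $c$, and $U(\bC)$ is not a countable union of proper subvarieties. By Theorem \ref{key}, some $\xi_c$ vanishes on a dense open subset. Since $i>0$, the morphism $p^*c$ induces zero on cohomology.
\end{proof}

\begin{cor}\label{shift}
Let $N\in\cG$. If $\Ext^i(N,\bQ)\neq0$, then $\Ext^{i+1}(N(-1),\bQ)\neq0$.
\end{cor}

\begin{proof}
We have $R(\bG_m)=\bQ\oplus\bQ(-1)[-1]$. A nonzero class in $\Ext^i(N,\bQ)$ thus gives a nonzero morphism $\xi:N(-1)[-i-1]\to R(\bG_m)$. For every dense open $U\subset\bG_m$, the map $M(U)\to M(\bG_m)$ is a split epimorphism, so $\xi|_U\neq0$. By Theorem \ref{key}, $s^*\xi\neq0$ for some $s$.
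\end{proof}

We will often use the following consequence of (\cite{de}, 8.2.8) and the semisimplicity of pure polarizable Hodge structures.

\begin{itemize}
\item[(G)] Let $X$ be smooth and projective, and let $N\subset H^w(X)$ be a Hodge substructure that vanishes off a closed subset $Z$ of pure codimension $c$. Let $\tilde Z$ be a resolution of $Z$. Then $N$ is the isomorphic image, under the Gysin map, of a Hodge substructure of $H^{w-2c}(\tilde Z)(-c)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{nonvan}]
(a) Apply Corollary \ref{count} to the direct summand $\bQ(-n)[-n]$ of $R(\bG_m^n)$. The class of $d\log x_1\wedge\dots\wedge d\log x_n$ is nonzero on every dense open subset, as is the class of any nonzero form with logarithmic poles.

(b) We may assume that $X$ is connected. By \eqref{split}, $H^w(X)[-w]$ is a direct summand of $R(X)$. The class of a nonzero holomorphic form is nonzero on every dense open subset. By Corollary \ref{count}, the group $\Ext^w(H^w(X),\bQ)=\Ext^w(\bQ,H_w(X))$ is uncountable.

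(c) Put $N=V^\vee$. Let $c\geq0$ be maximal such that $N(c)$ embeds into $H^w(X)$ for some $w$ and some smooth connected projective $X$. By (G) and the maximality of $c$, the image of $N(c)$ does not vanish on any dense open subset of $X$. Hence $\Ext^w(N(c),\bQ)\neq0$. This follows from Corollary \ref{count} if $w>0$, and it is obvious if $w=0$. Applying Corollary \ref{shift} $c$ times, we get $\Ext^{w+c}(\bQ,V)\neq0$. So $w+c\leq1$. This means that $V$ is $\bQ$, or $\bQ(1)$, or a direct factor of $H_1(X)$.
\end{proof}

\subsection{Fullness on Chow motives.}\label{full}
The next proposition is a form of Saito's surjectivity theorem \cite{sa2}.

\begin{pr}\label{saito}
If the Hodge conjecture holds, then $R$ is full on Chow motives.
\end{pr}

Fix a splitting \eqref{split} of $R(P)$ for each Chow motive $P$. A morphism $u:K\to K'$ between such objects is then a finite sum $u_0+u_1+\cdots$, where $u_a$ lies in
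$$\Hom^a(K,K')=\bigoplus_j\Ext^a(H^jK,H^{j-a}K').$$
Composition respects this grading, and $u_0$ is the map induced on cohomology. Call $u$ \emph{algebraic} if it is the image of a morphism of Chow motives.

\begin{lm}\label{ext1}
Let $A,B\in\cG$ be pure of weights $m$ and $m-1$, and let $\epsilon\in\Ext^1(A,B)$. There are an algebraic morphism $u:K\to K'$ and morphisms of Hodge structures $\alpha:A\to H^mK$ and $\beta:H^{m-1}K'\to B$, with $\alpha$ injective, such that
$$u_0\alpha=0,\qquad \beta u_0=0,\qquad \epsilon=\beta u_1\alpha.$$
\end{lm}

\begin{proof}
Let $E\in\cG$ be an extension representing $\epsilon$. By (R2), $E$ is a subquotient of some $H^0R(M)$. Put $M_1=w_{\geq-m}M$ and $M_2=w_{\leq-m+1}M_1$. The cokernel of $H^0R(M_1)\to H^0R(M)$ has weights $\geq m+1$. The kernel of $H^0R(M_1)\to H^0R(M_2)$ has weights $\leq m-2$. Since the weight filtration is exact, $E$ is a subquotient of $E'=H^0R(M_2)$.

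The motive $M_2$ has weights in $[-m,-m+1]$. So $M_2=\cone(g)[-m]$ for a morphism $g$ of Chow motives. Let $u=R(g):K\to K'$. Then $E'=H^{m-1}(\cone(u))$ is an extension of
$$A'=\ker(u_0:H^mK\to H^mK')\quad\text{by}\quad B'=\coker(u_0:H^{m-1}K\to H^{m-1}K').$$
Up to sign, its class is obtained from $u_1$ by restricting to $A'$ and projecting to $B'$.

Choose a subobject $E_1\subset E'$ that maps onto $E$. It is an extension of some $A_1\subset A'$ by some $B_1\subset B'$. Choose a section $A\to A_1$ and a retraction $B'\to B_1$. Then $\epsilon$ is obtained from the class of $E'$ by pulling back along $A\to A_1\subset A'$ and pushing out along $B'\to B_1\to B$. This gives $\alpha$ and $\beta$.
\end{proof}

The case $B=0$ shows that every pure object of $\cG$ of weight $m$ is a direct summand of $H^mR(P)$ for some Chow motive $P$.

\begin{proof}[Proof of Proposition \ref{saito}]
Let $L$ and $L'$ be realizations of Chow motives. Let $I^a\subset\Hom^a(L,L')$ be the group of all $u_a$, where $u$ is algebraic and $u_0=\dots=u_{a-1}=0$. These groups satisfy $I^b\circ I^a\subset I^{a+b}$. It suffices to prove that $I^a=\Hom^a$ for all $a$, $L$ and $L'$. For $a=0$ this is the Hodge conjecture.

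Let $\epsilon\in\Ext^1(H^mL,H^{m-1}L')$, and choose $u$, $\alpha$, $\beta$ as in Lemma \ref{ext1}. Extend $\alpha$ and $\beta$ by zero in the other degrees. By the case $a=0$, there are algebraic morphisms $x:L\to K$ and $y:K'\to L'$ with $x_0=\alpha$ and $y_0=\beta$. Then $(yux)_0=0$, and
$$(yux)_1=y_1u_0\alpha+\beta u_1\alpha+\beta u_0x_1=\epsilon.$$
So $I^1=\Hom^1$.

Let $a\geq2$. By Lemma \ref{wt}(b), a class in $\Ext^a(H^mL,H^{m-a}L')$ factors through a pure object of weight $m-1$. That object is a summand of some $H^{m-1}R(P)$. So the class lies in $\Hom^{a-1}\circ\Hom^1$, and we conclude by induction.
\end{proof}

\subsection{Proof of Theorem \ref{hodge}.}
Assume (a). By Proposition \ref{saito}, the group
$$\Ext^{2n}(\bQ,\bQ(n))=\Hom\bigl(R(\bQ(n)[2n]),R(\bQ)\bigr)$$
is a quotient of $\Hom(\bQ,\bQ(n)[2n])=CH^n(\operatorname{Spec}\bC)_\bQ$. This is zero for $n\geq1$, so (b) holds. Clearly (b) implies (c).

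Assume (c). We prove by induction on $n$ that every Hodge class $\gamma\in H^{2n}(X)(n)$ on a smooth connected projective variety $X$ is algebraic. For $n=1$ this is the Lefschetz $(1,1)$ theorem. Let $n\geq2$. By \eqref{split}, $\gamma$ lifts to a morphism $\bQ(-n)[-2n]\to R(X)$. By Corollary \ref{count}, $\gamma$ vanishes off a divisor $Z$. By (G), it is the Gysin image of a Hodge class in $H^{2n-2}(\tilde Z)(n-1)$, and that class is algebraic by induction. This proves (a).

We turn to the generalized Hodge conjecture. It asserts that a Hodge substructure $N\subset H^w(X)$ with $N_\bC\subset F^c$ vanishes off a closed subset of codimension $\geq c$. By duality, the condition in the theorem reads
\begin{equation}\label{ghc}
\Ext^w(N,\bQ)=0\quad\text{for every pure $N\in\cG$ of weight $w$ with }F^1N_\bC=N_\bC.
\end{equation}

Assume \eqref{ghc}, and let $0\neq N\subset H^w(X)$ with $N_\bC\subset F^c$ and $c\geq1$. By \eqref{split} and Corollary \ref{count}, $N$ vanishes off a divisor $Z$. By (G), $N$ is the Gysin image of $N'(-1)$, where $N'\subset H^{w-2}(\tilde Z)$ and $N'_\bC\subset F^{c-1}$. The conjecture follows by induction on $c$.

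Conversely, assume the generalized Hodge conjecture, which contains the usual one. It suffices to prove \eqref{ghc} for simple $N$. Then $N(-n)\subset H^{w+2n}(X)$ for some $n$ and some smooth connected projective $X$. Multiplying $X$ by a projective space, we may assume that $n\geq0$. This substructure lies in $F^{n+1}$, so it vanishes off a closed subset of pure codimension $n+1$. By (G), there is a smooth projective equidimensional $Y$ such that $N$ is a direct summand of
$$H^{w-2}(Y)(-1)=H^wR(P),\qquad P=M(Y)(1)[2].$$
Hence $\Ext^w(N,\bQ)$ is a direct summand of $\Hom(R(P),R(\bQ))$. By Proposition \ref{saito}, the latter group is a quotient of $\Hom(\bQ,P)=CH^{\dim Y+1}(Y)_\bQ=0$. \qed

\subsection{Proof of Theorem \ref{bb}.}\label{last}
The motivic cohomology $H^j(F,\bQ(m))$ of a field $F$ vanishes for $j>m$ and for $m<0$. Moreover, $H^0(F,\bQ(0))=\bQ$ and $H^1(F,\bQ(1))=F^*\otimes\bQ$ \cite{mvw}. So (b), applied to $X=\operatorname{Spec}\bC$ and $e=1$, gives (a).

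For the converse we need one computation in the range covered by 1-motives.

\begin{lm}\label{units}
For every smooth connected variety $U$, the map $r:\mathcal O(U)^*\otimes\bQ\to H^1_\cG(U,1)$ is surjective.
\end{lm}

\begin{proof}
There is an exact sequence
$$0\to\Ext^1(\bQ,\bQ(1))\to H^1_\cG(U,1)\to\Hom(\bQ,H^1(U)(1)).$$
An integral Hodge class in $H^1(U)(1)$ is represented by a logarithmic $1$-form $\omega$ with periods in $2\pi i\bZ$. The function $\exp\int\omega$ is an algebraic unit with this class. So units map onto the group on the right.

Let $a\in\bC^*$, $a\neq1$. Applying (R3) to the filtration $\{1,a\}\subset\bG_m$, we see that $r(a)$ is, up to sign, the class of the Kummer extension $H^1(\bG_m,\{1,a\})(1)$. These extensions span $\Ext^1_{MHS}(\bQ,\bQ(1))=\bC^*\otimes\bQ$. The group on the left embeds into this one, because $\cG$ is a full subcategory of $MHS$. So they span it as well.
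\end{proof}

Assume (a). By Corollary \ref{shift}, the vanishing of $\Ext^{2m+1}(\bQ,\bQ(m+1))$ forces $\Ext^{2m}(\bQ,\bQ(m))=0$ for every $m\geq1$. By Theorem \ref{hodge}, the Hodge conjecture holds. Together with Lemma \ref{wt}(a), we obtain
\begin{equation}\label{range}
\Ext^j(\bQ,\bQ(m))=0\quad\text{for } j\geq2m-1,\ \text{ unless } (j,m)=(0,0)\text{ or }(1,1).
\end{equation}

\smallskip
\emph{The cycle maps.} Let $X$ be smooth, and let $x$ be a point of the scheme $X$. Write $H^j_\cG(x,m)$ for the direct limit of the groups $H^j_\cG(U,m)$ over smooth dense open subsets $U$ of the closure of $x$. By Theorem \ref{key}, $H^j_\cG(x,m)=0$ whenever $\Ext^j(\bQ,\bQ(m))=0$.

The Gysin triangles in $\DM$ give a coniveau spectral sequence for every cohomological functor, natural in the functor \cite{deg}. Thus $r$ is the abutment of a morphism from the coniveau spectral sequence for motivic cohomology to the spectral sequence
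$$E_1^{c,t-c}=\bigoplus_{x\in X^{(c)}}H^{t-2c}_\cG(x,n-c)\ \Longrightarrow\ H^t_\cG(X,n).$$
Put $m=n-c$ and $j=t-2c$, so that $j-2m=t-2n$.

By \eqref{range}, in total degrees $t\geq2n$ the only nonzero $E_1$-terms of either spectral sequence have $(j,m)=(0,0)$. On these terms $r$ is an isomorphism. In total degree $2n-1$ the only nonzero terms have $(j,m)=(1,1)$. On these, $r$ is surjective by Lemma \ref{units}.

So on the first page $r$ is bijective in total degrees $\geq2n$ and surjective in total degree $2n-1$. This property passes from each page to the next, and then to the abutment. This proves (b).

\smallskip
\emph{Beilinson's formula.} Let $X$ be smooth and projective. The truncations of $R(X)$ define a finite filtration on $H^{2n}_\cG(X,n)\simeq CH^n(X)_\bQ$, which is preserved by correspondences. By \eqref{split}, its graded pieces are given by \eqref{beil}.

\smallskip
\emph{Conservativity.} By (b) and duality, $R$ is fully faithful on Chow motives. An endomorphism $u$ of a pure complex with $u_0=0$ is nilpotent. Hence an endomorphism of a Chow motive that induces the identity on cohomology is invertible.

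Let $M\in\DM$ have zero Hodge realization, so that $R(M)=0$. After a shift, $M$ has weights in $[0,b]$. We show that $M=0$ by induction on $b$. If $b=0$, then $M$ is a Chow motive, and $M=0$ by faithfulness.

Let $b>0$. Weight decompositions give distinguished triangles
$$M'\xrightarrow{\ \delta\ }P\to M\to M'[1],\qquad P'\xrightarrow{\ \iota\ }M'\to M''\to P'[1].$$
Here $P$ and $P'$ are Chow motives, $M'$ has weights in $[0,b-1]$, and $M''$ has weights $\geq1$. Since $R(\delta)$ is an isomorphism, $H^jR(M')$ is pure of weight $j$. The weights of $H^jR(M'')$ are $\leq j-1$. So $g=\delta\iota$ induces an injection $H^jR(P)\to H^jR(P')$ for every $j$.

By semisimplicity and fullness, there is $h:P\to P'$ such that $gh$ induces the identity on cohomology. Then $gh$ is invertible, so $\delta$ is a split epimorphism. Hence $M$ is a direct summand of $M'[1]$. Thus $M[-1]$ has weights in $[0,b-1]$, and $M=0$ by induction. \qed

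\begin{rem}
The Hodge structures of 1-motives form a subcategory whose derived category embeds fully faithfully into $D^b(MHS)$ (\cite{vol}, \S 3.1). Consider instead the full subcategory $\cG_T\subset\cG$ of objects whose weight-graded pieces are sums of Tate structures. Its weights are even, so the proof of Lemma \ref{wt}(a) gives $\Ext^i_{\cG_T}(\bQ,\bQ(n))=0$ for $i>n$. If the functor $D^b(\cG_T)\to D^b(\cG)$ is full, then all the conclusions of Theorem \ref{bb} follow.
\end{rem}

\bigskip

{\bf Notation.} $MHS$, $\cG$, $\DM$, $H^i_\cG(X,n)$, $r$ \S 1.1; $\Ext$, pure complexes \S\ref{weights}; $C(X_\bullet,L)$ \S\ref{cell}; $R$, $w_{\leq c}$, $w_{\geq c}$ \S\ref{real}; $\cH^j(\cX,\cX')$, standard variations, $\langle H\rangle$, $\Gamma$ \S\ref{fam}; $\MT$ \S\ref{mt}; $k_0$ \S\ref{field}; $\Hom^a$, $u_a$ \S\ref{full}; $H^j_\cG(x,m)$ \S\ref{last}.

\end{document}
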